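\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Orb}{\operatorname{Orb}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Basin}{\operatorname{Basin}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title[Maximal measures of circle bundles]
{Maximal entropy measures of circle bundle diffeomorphisms through group actions}
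\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Ures, Viana and Yang on the maximal entropy measures of partially hyperbolic diffeomorphisms whose center leaves form a circle bundle: the description by skeletons, the behavior under perturbation, and the dichotomy on 3-dimensional nilmanifolds.

The strong foliations are treated as orbits of two vector group actions, and the measures as invariant measures of those actions. The invariance principle is proved directly, from Azuma's inequality. No Markov partitions, partial entropy or Pesin theory are needed, and the argument works for $C^1$ diffeomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

An invariant probability measure of a diffeomorphism is \emph{maximal} if no other has larger metric entropy. By the variational principle, its entropy is then the topological entropy. A transitive hyperbolic set carries exactly one such measure \cite{B}. In the presence of a center direction uniqueness may fail, and one wants to count the ergodic maximal measures, to find their supports, and to follow them under perturbation.

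For accessible partially hyperbolic $C^2$ diffeomorphisms whose center leaves form a circle bundle, this was done in two steps. Rodriguez Hertz, Rodriguez Hertz, Tahzibi and Ures \cite{HHTU} proved that there are finitely many ergodic maximal measures. Ures, Viana and Yang \cite{UVY} then described these measures by finite sets of saddles, called skeletons. The purpose of this paper is to give a simpler proof of the four theorems of \cite{UVY}. The two general ones are stated in Section~\ref{s.statement}. The other two concern nilmanifolds and read as follows. Here $\lambda^c$ denotes the center Lyapunov exponent, and $\cP(M)$ the space of probability measures on $M$ with the weak$^*$ topology.

\begin{main}\label{t.A}
Let $M\neq\TT^3$ be a 3-dimensional nilmanifold. Every partially hyperbolic $C^1$ diffeomorphism $f$ of $M$ satisfies one of the following.
\begin{itemize}
\item[(a)] $f$ is conjugate to a rotation extension of an Anosov diffeomorphism. It has only one maximal measure $\mu$, and $\supp\mu=M$ and $\lambda^c(\mu)=0$.
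\item[(b)] $f$ has exactly two ergodic maximal measures $\mu^-$ and $\mu^+$, and $\lambda^c(\mu^-)<0<\lambda^c(\mu^+)$.
\end{itemize}
\end{main}

\begin{main}\label{t.B}
Put $\Gamma^-(f)=\Gamma^+(f)=\mu$ in case (a), and $\Gamma^\pm(f)=\mu^\pm$ in case (b). Then $\Gamma^-$ and $\Gamma^+$ are continuous maps from the space of partially hyperbolic diffeomorphisms of $M$, with the $C^1$ topology, to $\cP(M)$.
\end{main}

The proof in \cite{UVY} starts from the dichotomy of \cite{HHTU} and the invariance principle of Avila and Viana \cite{AV}. It builds Gibbs $u$-states from a Markov partition, controls them through partial entropy \cite{TY} and two semi-continuity theorems for entropy, and adapts to them the theory of mostly contracting centers \cite{BV,DVY}. That approach was carried further in \cite{UVYY1}. Gan, Tong and Yang \cite{GTY} showed that the results hold in class $C^1$, by extending a theorem of Ledrappier and Young to that setting. So the $C^1$ statements are not new; our contribution is the proof.

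We parametrize each unstable leaf by its projection to the base torus. The leaves become the orbits of an action of a vector space, and we study the measures invariant under both $f$ and this action. Their existence, ergodic decomposition and behavior under limits are immediate. Theorems~\ref{t.A} and~\ref{t.B} then rest on four short arguments.
\begin{enumerate}
\item An ergodic maximal measure with $\lambda^c\le0$ is invariant under the unstable action. Otherwise, $e^{\eps n}$ trajectories would suffice to predict $n$ independent random vectors (Proposition~\ref{p.invariance}).
\item A measure invariant under both the stable and the unstable action forces $f$ to be a rotation extension (Proposition~\ref{p.rotation}).
\item In the absence of such a measure, the ergodic measures of $f$ that are invariant under the unstable action have disjoint supports, by Fubini's theorem (Proposition~\ref{p.disjoint}).
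\item On a nilmanifold two such supports always meet, by a commutator computation (Lemma~\ref{l.heisenberg}).
\end{enumerate}

Several ideas are borrowed. The relation between these measures and invariant transverse measures of the unstable foliation appears in \cite{UVYY2}, and goes back to Bowen and Marcus \cite{BM} in the hyperbolic case. Statement (1) is the invariance principle \cite{L,AV,TY,GTY}; our proof turns the counting behind Ledrappier's entropy argument into a union bound. Step (2) follows \cite{AV,HHTU}. Step (3) is the Hopf argument, as used in \cite{BV,UVY}. The conclusion of (4) is due to Hammerlindl and Potrie \cite{HP}; see also \cite{HU}. All four are proved here in full.

Apart from textbook material, we quote the entropy formula for extensions \cite{LW}, the persistence of the center foliation \cite{HPS}, and the topological classification on nilmanifolds \cite{H,HP}. Each is stated where it is used. A reader interested only in Theorems~\ref{t.A} and~\ref{t.B} may skip Sections~\ref{ss.saddle}, \ref{s.C} and~\ref{s.D}.

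\section{Statement of results}\label{s.statement}

\subsection{Objects}

Let $M$ be a closed connected manifold. A $C^1$ diffeomorphism $f$ of $M$ is \emph{partially hyperbolic} if there is an invariant splitting $TM=E^s\oplus E^c\oplus E^u$ such that, in some Riemannian metric, $Df$ contracts $E^s$, expands $E^u$, and at each point stretches $E^c$ strictly more than $E^s$ and strictly less than $E^u$. We write $\cF^s$ and $\cF^u$ for the foliations tangent to $E^s$ and $E^u$. The map is \emph{accessible} if any two points are connected by a finite chain of leaves of these foliations.

We call $f$ \emph{fibered} if $\dim E^c=1$ and there are a continuous, locally trivial circle bundle $\pi:M\to\TT^d$, whose fibers are $C^1$ curves tangent to $E^c$, and a hyperbolic automorphism $A$ of $\TT^d$ such that
$$
\pi\circ f=A\circ\pi .
$$
Let $\cS(M)$ be the set of accessible fibered $C^1$ diffeomorphisms. It contains the class $\operatorname{SPH}_1(M)$ of \cite{UVY}: there the quotient by the center foliation is an Anosov homeomorphism of a torus, and every such map is conjugate to a hyperbolic automorphism \cite{Hi}.

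We say that $f$ is \emph{rotation type} if the fibers $\pi^{-1}(x)$ carry non-atomic probability measures $\mu_x$ of full support, depending continuously on $x$, with $f_*\mu_x=\mu_{Ax}$. With $\mu_x$ as arc length, the fibers are round circles and $f$ maps them isometrically to one another. So this is the same as saying that $f$ is conjugate, as a bundle map, to a rotation extension of $A$. If the fibers are oriented, advancing by mass $\theta$ defines a circle action $R_\theta$ with $fR_\theta=R_{\pm\theta}f$. As in \cite{HHTU}, the term covers maps that reverse the orientation of the fibers, which give the minus sign.

The center exponent of an ergodic measure is $\lambda^c(\mu)=\int\log\|Df|_{E^c}\|\,d\mu$. Replacing $f$ by $f^{-1}$ changes its sign and exchanges $s$ with $u$. We prove only one statement of each dual pair.

\subsection{Main results}

By a \emph{saddle} we mean a hyperbolic periodic point of stable index $\dim E^s+1$. Following \cite{DVY,UVY}, a finite set $S$ of saddles is a \emph{skeleton} if
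\begin{itemize}
\item[(S1)] every leaf of $\cF^u$ meets $W^s(\Orb(p))$ transversely, for some $p\in S$;
\item[(S2)] $W^u(p)\cap W^s(\Orb(q))=\emptyset$ for distinct $p,q\in S$.
\end{itemize}

\begin{main}\label{t.C}
Let $f\in\cS(M)$. If $f$ is rotation type, it has only one maximal measure, whose center exponent is zero. If not, both $f$ and $f^{-1}$ have skeletons. Given any such skeletons $\{p_1,\dots,p_k\}$ and $\{q_1,\dots,q_l\}$, there are exactly $k+l$ ergodic maximal measures $\mu^-_1,\dots,\mu^-_k,\mu^+_1,\dots,\mu^+_l$, and
\begin{itemize}
\item[(a)] $\lambda^c(\mu_i^-)<0$ and $\supp\mu_i^-=\Cl(\cF^u(\Orb(p_i)))$; this set has finitely many connected components, each a minimal set of $\cF^u$;
\item[(b)] $\lambda^c(\mu_j^+)>0$ and $\supp\mu_j^+=\Cl(\cF^s(\Orb(q_j)))$; this set has finitely many connected components, each a minimal set of $\cF^s$.
\end{itemize}
\end{main}

\begin{main}\label{t.D}
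Every $f\in\cS(M)$ has a $C^1$-neighborhood $\cU\subset\cS(M)$ with the following properties.
\begin{itemize}
\item[(a)] Suppose $f$ has no hyperbolic periodic point. There are continuous maps $\Gamma^\pm:\cU\to\cP(M)$ such that the ergodic maximal measures of $g\in\cU$ are $\Gamma^-(g)$ and $\Gamma^+(g)$, possibly equal, and $\lambda^c(\Gamma^-(g))\le0\le\lambda^c(\Gamma^+(g))$.
\item[(b)] Suppose $f$ has a hyperbolic periodic point, and let $\{p_1,\dots,p_k\}$ be a skeleton. Each $g\in\cU$ has at most $k$ ergodic maximal measures with $\lambda^c<0$. If the continuations $p_i(g)$ form a skeleton of $g$, it has exactly $k$, and they converge to the corresponding measures of $f$ as $g\to f$ through such maps. The same holds for $\lambda^c>0$ and skeletons of $f^{-1}$.
\end{itemize}
\end{main}

\section{Preliminaries}

Throughout this section $f$ is fibered, and $m$ is Lebesgue measure on $\TT^d$. We begin with three standard facts.

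First, there is $L>0$ such that every fiber has length at most $L$, and any two points $x,y$ of a fiber are joined by a center arc of length at most $L\,d(x,y)$. Indeed, by local triviality and compactness, nearby points of a fiber bound an arc of small diameter, and such an arc is almost straight because $E^c$ is continuous.

Second, the formula of Ledrappier and Walters \cite{LW} bounds $h_\mu(f)-h_{\pi_*\mu}(A)$ by the supremum of the topological entropies of $f$ on the fibers. These vanish, the fibers being circles of bounded length. Since $m$ is the only maximal measure of $A$, \emph{the maximal measures of $f$ are the invariant measures that project to $m$}. They exist, and their ergodic components are maximal.

Third, a normally hyperbolic and plaque expansive foliation is structurally stable \cite[Theorem~7.1]{HPS}. The center foliation is plaque expansive, because pseudo-orbits respecting it project to orbits of the expansive map $A$. Thus every $g$ that is $C^1$-close to $f$ is fibered over the same $A$, with projection $\pi_g=\pi\circ h_g^{-1}$, where $h_g$ is a homeomorphism that tends uniformly to the identity as $g\to f$. We always use these projections when perturbing $f$.

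\subsection{The holonomy actions}

Let $\RR^d=V^u\oplus V^s$ be the hyperbolic splitting of $A$, and let $B$ be the closed unit ball of $V^u$.

\begin{lemma}\label{l.action}
There is a continuous action $(v,x)\mapsto u_v(x)$ of $V^u$ on $M$ whose orbits are the leaves of $\cF^u$, such that
\begin{equation}\label{e.action}
\pi\circ u_v=\pi+v\qquad\text{and}\qquad f\circ u_v=u_{Av}\circ f .
\end{equation}
It depends continuously on $f$. There is $\tau<1$ and, for each $R$, a constant $K$ such that
\begin{equation}\label{e.small}
d\bigl(u_{A^{-n}v}(x),x\bigr)\le K\tau^n\qquad\text{for }|v|\le R,\ n\ge0,\ x\in M.
\end{equation}
\end{lemma}

\begin{proof}
The leaf $\cF^u(x)$ is simply connected, so there is a unique continuous map $P_x:\cF^u(x)\to\RR^d$ with $P_x(x)=0$ and $\pi(y)=\pi(x)+P_x(y)$. It satisfies $P_{f(x)}\circ f=AP_x$. Since $f^{-1}$ contracts unstable leaves, $A^{-n}P_x(y)\to0$, and so $P_x$ takes values in $V^u$. If $P_x(y)=P_x(y')$, then for large $n$ the points $f^{-n}(y)$ and $f^{-n}(y')$ are joined both by a short unstable arc and by a short center arc. Transversality gives $y=y'$.

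Thus $P_x$ is injective, and $\dim E^u\le\dim V^u$. Likewise $\dim E^s\le\dim V^s$. Both sides add up to $d$, so equality holds, and $P_x$ is open by invariance of domain. Let $D(x)$ be the closed local unstable disk of a fixed radius. It varies continuously with $x$ and $f$. By compactness, $P_x(\partial D(x))$ avoids a ball $\{|v|<\rho\}$ that is independent of $x$ and of small changes in $f$. Hence $P_x(D(x))$ contains this ball, and $P_x$ is onto by equivariance.

Set $u_v(x)=P_x^{-1}(v)$. This is an action, as $P_y=P_x-P_x(y)$ for $y\in\cF^u(x)$, and it satisfies \eqref{e.action}. For $|v|<\rho$, the point $u_v(x)$ is the only solution of $P_x(y)=v$ in the compact disk $D(x)$, so it is continuous in $(v,x,f)$. Small vectors generate $V^u$, which gives continuity for all $v$. It also shows that, for $|v|\le R$, the map $u_v$ moves points a bounded distance along their leaves. Then \eqref{e.small} follows from $u_{A^{-n}v}=f^{-n}u_vf^n$.
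\end{proof}

The dual action of $V^s$ is denoted $s_w$. By \eqref{e.action}, both $u_v$ and $s_w$ map fibers homeomorphically onto fibers.

\subsection{The space of $u$-states}

A \emph{$u$-state} is a probability measure invariant under $f$ and all the $u_v$. A \emph{$u$-set} is a non-empty compact set invariant under $f$ and all the $u_v$. For example, the support of a $u$-state is a $u$-set. We define \emph{$s$-states} dually. Ergodicity always refers to $f$.

\begin{lemma}\label{l.states}~
\begin{itemize}
\item[(a)] Every $u$-state is a maximal measure.
\item[(b)] Almost every ergodic component of a $u$-state is a $u$-state.
\item[(c)] Every $u$-set contains the support of an ergodic $u$-state.
\item[(d)] If $g_n\to f$, every limit of $u$-states of the $g_n$ is a $u$-state of $f$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The projection of a $u$-state is invariant under translation by $V^u$, which is dense in $\TT^d$. So it equals $m$.

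(b) The ergodic components are the conditional measures on the level sets of $e(x)=\lim_n\frac1n\sum_{j<n}\delta_{f^{-j}(x)}$. The map $u_v$ preserves the measure and satisfies $e\circ u_v=e$, so it preserves almost every component. Apply this to a countable dense set of vectors $v$.

(c) By \eqref{e.action}, the group generated by $f$ and the $u_v$ is solvable. So it preserves a probability measure on the $u$-set. Now use (b).

(d) This follows from the continuous dependence in Lemma~\ref{l.action}.
\end{proof}

\subsection{Center arcs}

The next lemma is all that we need about Lyapunov exponents. We write $|J|$ for the length of an arc $J$.

\begin{lemma}\label{l.arcs}
Let $\mu$ be ergodic and $\chi>\lambda^c(\mu)$. There are $\delta>0$ and a measurable function $C\ge1$, finite $\mu$-almost everywhere, with the following property. Suppose that $d(f^j(y),f^j(z))\le\delta$ for $0\le j\le n$, and that $J$ is a center arc through $y$ with $C(z)\max\{1,e^{\chi n}\}|J|\le\delta$. Then
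$$
\|Df^j|_{E^c}\|\le C(z)e^{\chi j}\quad\text{on $J$, for }0\le j\le n.
$$
\end{lemma}

\begin{proof}
Let $2\kappa=\chi-\lambda^c(\mu)$. By Birkhoff's theorem, $C(z)=\sup_{j\ge0}e^{-(\chi-\kappa)j}\|Df^j|_{E^c_z}\|$ is finite almost everywhere. Choose $\delta$ so that $\log\|Df|_{E^c}\|$ changes by at most $\kappa$ over distances up to $2\delta$. If the estimate holds for all $i<j$, then $|f^i(J)|\le\delta$, so $f^i(J)$ is within $2\delta$ of $f^i(z)$ for all $i<j$. The chain rule then gives the estimate for $j$.
\end{proof}

Let $J(y,r)$ be the center arc of length $r$ with midpoint $y$. When $\lambda^c(\mu)<0$ we take $\chi<0$ and put $r(z)=\delta/C(z)$. The case $y=z$ of the lemma gives
\begin{equation}\label{e.shrink}
\bigl|f^n\bigl(J(z,r(z))\bigr)\bigr|\to0\quad\text{as $n\to+\infty$, for $\mu$-almost every $z$.}
\end{equation}

\subsection{The invariance principle}

We use Azuma's inequality \cite{Az}: if $X_1,\dots,X_n$ are martingale differences with $|X_i|\le1$, then $|X_1+\dots+X_n|\ge\alpha n$ with probability at most $2e^{-\alpha^2n/2}$.

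\begin{proposition}\label{p.invariance}
An ergodic maximal measure $\mu$ with $\lambda^c(\mu)\le0$ is a $u$-state.
\end{proposition}

\begin{proof}
Let $z,v_0,v_1,\dots$ be independent random variables, where $z$ has law $\mu$ and each $v_i$ is uniformly distributed in $B$. Define
$$
t_i=\sum_{j\ge0}A^{-j}v_{i+j}\qquad\text{and}\qquad z_i=u_{t_i}(f^i(z)).
$$
The $t_i$ are uniformly bounded, and the law of $(v_i,z_i)$ does not depend on $i$. Since $t_{i+1}=A(t_i-v_i)$,
\begin{equation}\label{e.recursion}
z_{i+1}=f(u_{-v_i}(z_i)).
\end{equation}
Fix a continuous $\varphi:M\to[-1,1]$ and a measurable $\theta:B\to[-1,1]$ of mean zero. We claim that
\begin{equation}\label{e.claim}
\EE[\theta(v_0)\varphi(z_0)]=0.
\end{equation}

Fix $\eps>0$ with $e^{-\eps}\ge\tau$, and let $n$ be large. Put $t=A^{-n}t_n$ and $y=u_t(z)=f^{-n}(z_n)$. Given the $v_i$, the point $x=\pi(y)=\pi(z)+t$ has law $m$. So $x$ is independent of the sequence $(v_i)$. Let $y^1,\dots,y^N$, with $N=\lceil e^{\eps n}\rceil$, be Borel functions of $x$ that cut the fiber over $x$ into arcs of equal length. For each $k$, define $z^k_i$ for $i\ge n$ by the recursion \eqref{e.recursion}, starting from $z^k_n=f^n(y^k)$.

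The point $z_i^k$ depends only on $x,v_n,\dots,v_{i-1}$. Hence, for each $k$, the products $\theta(v_i)\varphi(z^k_i)$ are martingale differences. By Azuma's inequality, outside an event of probability at most $2Ne^{-2\eps n}$, which tends to zero,
\begin{equation}\label{e.azuma}
\Bigl|\frac1n\sum_{i=n}^{2n-1}\theta(v_i)\varphi(z_i^k)\Bigr|\le2\sqrt\eps\qquad\text{for all }k=1,\dots,N.
\end{equation}

Now choose $k$ so that $y^k$ is nearest to $y$, and let $z'=u_{-t}(y^k)$. Then
$$
z_i^k=u_{t_i}(f^i(z'))\qquad\text{for } i\ge n,
$$
because both sides satisfy \eqref{e.recursion} and they agree at $i=n$. The points $z$ and $z'$ lie in the same fiber, and $d(z,z')\le2K\tau^n+Le^{-\eps n}$ by \eqref{e.small}. So they bound a center arc $J$ with $|J|\le K'e^{-\eps n}$, for a constant $K'$. We apply Lemma~\ref{l.arcs} along the orbit of $z$, with $\chi=\eps/4$ and up to time $2n$. Almost surely, for large $n$,
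$$
\max_{i\le2n}|f^i(J)|\le C(z)K'e^{-\eps n/2}.
$$
As the $t_i$ are bounded, it follows that $\max_{n\le i<2n}d(z_i,z_i^k)\to0$ almost surely. Together with \eqref{e.azuma}, this shows that the average $\frac1n\sum_{i=n}^{2n-1}\theta(v_i)\varphi(z_i)$ has modulus at most $3\sqrt\eps$ with probability tending to $1$. This average is bounded by $1$, and its expectation is $\EE[\theta(v_0)\varphi(z_0)]$. Letting $n\to\infty$ and then $\eps\to0$, we get \eqref{e.claim}.

To conclude, write $z_0=u_{v_0}(z^*)$, where $z^*=u_{t_0-v_0}(z)$ is independent of $v_0$. Let $\mu^*$ be the law of $z^*$. By \eqref{e.claim}, the continuous function $v\mapsto\int\varphi\circ u_v\,d\mu^*$ on $B$ is orthogonal to every $\theta$ of mean zero, so it is constant. Thus $\mu^*$ is invariant under all the $u_v$, and by \eqref{e.action} so is $f^{-j}_*\mu^*$ for every $j$. Finally $d(f^{-j}(z^*),f^{-j}(z))\to0$ uniformly, so $f^{-j}_*\mu^*\to\mu$. Hence $\mu$ is invariant under all the $u_v$.
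\end{proof}

\subsection{Measures invariant under both actions}

\begin{proposition}\label{p.rotation}
For $f\in\cS(M)$, the following are equivalent:
\begin{itemize}
\item[(a)] $f$ is rotation type;
\item[(b)] some ergodic maximal measure has zero center exponent;
\item[(c)] some measure is both a $u$-state and an $s$-state.
\end{itemize}
When they hold, $f$ has no hyperbolic periodic point, and it has a unique maximal measure, which has full support.
\end{proposition}

\begin{proof}
Assume (a). A non-trivial center arc keeps the same positive mass under iteration. Since the $\mu_x$ are non-atomic and vary continuously, the arc cannot shrink to a point. By \eqref{e.shrink} for $f$ and $f^{-1}$, every ergodic measure has $\lambda^c=0$. This gives (b), and excludes hyperbolic periodic points. Proposition~\ref{p.invariance} for $f$ and $f^{-1}$ shows that (b) implies (c).

Let $\mu$ be as in (c), and let $\{\mu_x\}$ be its disintegration along the fibers. For all $v$ and $w$, we have $(s_wu_v)_*\mu_x=\mu_{x+v+w}$ for $m$-almost every $x$. By Fubini's theorem, there is $x_0$ for which this holds for almost every $(v,w)$. The continuous map $v+w\mapsto(s_wu_v)_*\mu_{x_0}$ on $\RR^d$ then agrees almost everywhere with a $\ZZ^d$-periodic map, so it is periodic. It therefore provides a continuous version of $x\mapsto\mu_x$. By continuity, this version is equivariant under $f$, $u_v$ and $s_w$ at every point.

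Let $G_x$ be the group of homeomorphisms of $\pi^{-1}(x)$ given by those compositions of the maps $u_v$ and $s_w$ that preserve this fiber. It preserves $\mu_x$, and it is transitive by accessibility. So $\mu_x$ has full support and no atoms. This proves (a), and shows that $\supp\mu=M$.

With $\mu_x$ as arc length, $G_x$ is a transitive group of isometries of a circle. It thus contains a dense group of rotations, and $\mu_x$ is its only invariant probability. Any ergodic maximal measure has $\lambda^c=0$, so it satisfies (c), and so its continuous disintegration is invariant under the groups $G_x$. Hence it equals $\mu$.
\end{proof}

\begin{corollary}\label{c.sign}
If $f\in\cS(M)$ is not rotation type, no ergodic maximal measure has $\lambda^c=0$. Those with $\lambda^c<0$ are exactly the ergodic $u$-states, and those with $\lambda^c>0$ are exactly the ergodic $s$-states.
\end{corollary}

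\begin{proof}
By Proposition~\ref{p.invariance}, those with $\lambda^c\le0$ are $u$-states and those with $\lambda^c\ge0$ are $s$-states. By Proposition~\ref{p.rotation}, none is both.
\end{proof}

In particular, for $f\in\cS(M)$ the $u$-states do not depend on the choice of $\pi$.

\section{Maps with contracting $u$-states}

\subsection{Disjointness of the supports}

Let $\Basin(\mu)$ be the set of points whose forward time averages converge to $\mu$. It is a union of stable leaves.

\begin{lemma}\label{l.hopf}
Let $\mu$ be an ergodic $u$-state with $\lambda^c(\mu)<0$. There is an open set $U$ such that $\mu$ is the only ergodic $u$-state giving $U$ positive mass.
\end{lemma}

\begin{proof}
By \eqref{e.shrink}, there are $r>0$ and a set $G$ with $\mu(G)>0$ such that $J(z,r)\subset\Basin(\mu)$ for all $z\in G$. Since $\mu$ is invariant under the $u_v$,
$$
\int\Leb\{v\in B:u_v(z)\in G\}\,d\mu(z)=\Leb(B)\,\mu(G)>0.
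$$
Fix $z\in\supp\mu$ such that $W=\{v\in B:u_v(z)\in G\}$ has positive Lebesgue measure.

For $y$ near $z$, write $\pi(y)=\pi(z)+v'+w'$ with $v'\in V^u$ and $w'\in V^s$ small. The point $s_{-w'}u_{v-v'}(y)$ lies in the fiber of $u_v(z)$, and tends to $u_v(z)$ as $y\to z$, uniformly in $v\in B$. So it belongs to $J(u_v(z),r)$ for all $v\in B$ and all $y$ in some open neighborhood $U$ of $z$. Therefore
$$
u_{v-v'}(y)\in\Basin(\mu)\qquad\text{for all $y\in U$ and $v\in W$.}
$$
Any other ergodic $u$-state $\mu'$ gives zero mass to $\Basin(\mu)$. By invariance and Fubini's theorem, for $\mu'$-almost every $y$ the set $\{v\in V^u:u_v(y)\in\Basin(\mu)\}$ is Lebesgue null. Hence $\mu'(U)=0$.
\end{proof}

\begin{proposition}\label{p.disjoint}
If $f\in\cS(M)$ is not rotation type, it has finitely many ergodic $u$-states. Their supports are pairwise disjoint, and they are the minimal $u$-sets.
\end{proposition}

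\begin{proof}
By Lemma~\ref{l.states}(c), Corollary~\ref{c.sign} and Lemma~\ref{l.hopf}, every $u$-set meets an open set that has positive mass for only one ergodic $u$-state. If the supports of two distinct ergodic $u$-states met, the $u$-set $\supp\mu_1\cap\supp\mu_2$ would contradict this. If there were infinitely many $\mu_n$, so would the $u$-set $\bigcap_N\Cl\bigl(\bigcup_{n\ge N}\supp\mu_n\bigr)$. The last assertion follows from disjointness and Lemma~\ref{l.states}(c).
\end{proof}

\begin{corollary}\label{c.two}
Let $\cU\subset\cS(M)$. Suppose that, for each $f\in\cU$, the supports of any two $u$-states intersect, and so do the supports of any two $s$-states. Then each $f\in\cU$ has a unique $u$-state $\Gamma^-(f)$ and a unique $s$-state $\Gamma^+(f)$, and these are its ergodic maximal measures. They coincide if $f$ is rotation type, and otherwise $\lambda^c(\Gamma^-(f))<0<\lambda^c(\Gamma^+(f))$. The maps $\Gamma^\pm$ are continuous on $\cU$.
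\end{corollary}

\begin{proof}
If $f$ is rotation type, use Proposition~\ref{p.rotation}. If not, use Proposition~\ref{p.disjoint}, Lemma~\ref{l.states}(b) and Corollary~\ref{c.sign}. Continuity follows from uniqueness and Lemma~\ref{l.states}(d).
\end{proof}

To check the hypothesis, we shall use that \emph{two compact invariant sets that meet the same stable leaf must intersect}. Indeed, forward iteration shows that the distance between them is zero.

\subsection{Saddles in the supports}\label{ss.saddle}

The next lemma can be deduced from Katok's closing lemma \cite{K} when $f$ is $C^2$. Here it is enough to close an orbit of $A$.

\begin{lemma}\label{l.saddle}
The support of an ergodic $u$-state $\mu$ with $\lambda^c(\mu)<0$ contains a saddle.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l.arcs} with $\chi<0$, and fix a recurrent point $z\in\supp\mu$ with $C(z)<\infty$. Let $n\to\infty$ along times for which $f^n(z)\to z$. Write $A^n\pi(z)=\pi(z)+a+b$, where $a\in V^u$ and $b\in V^s$ tend to zero, and put
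$$
v=(I-A^n)^{-1}a,\qquad w=(I-A^n)^{-1}b,\qquad y=s_wu_v(z).
$$
Then $\pi(y)$ is fixed by $A^n$. For $0\le j\le n$, both $|A^jv|$ and $|A^jw|$ are at most a constant times $|a|+|b|$. As $f^j(y)=s_{A^jw}u_{A^jv}(f^j(z))$, we get $\max_{j\le n}d(f^j(y),f^j(z))\to0$. In particular, $f^n(y)$ lies in the fiber of $y$ and $d(f^n(y),y)\to0$.

For large $n$, Lemma~\ref{l.arcs} bounds the derivative of $f^n$ along $J=J(y,r(z))$ by $C(z)e^{\chi n}$. So $f^n$ is a contraction of $J$ into itself. Its fixed point $p$ is a saddle, and $W^s(p)$ contains $y$. Then it also contains $u_v(z)\in\supp\mu$, and so $p\in\supp\mu$.
\end{proof}

\section{Proof of Theorem~\ref{t.C}}\label{s.C}

Proposition~\ref{p.rotation} covers the rotation type case, so assume that $f$ is not rotation type. By Corollary~\ref{c.sign} and Proposition~\ref{p.disjoint}, the ergodic maximal measures with $\lambda^c<0$ form a finite set $\mu_1^-,\dots,\mu_k^-$, and their supports $K_1,\dots,K_k$ are the minimal $u$-sets.

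Let $K(x)=\Cl(\cF^u(\Orb(x)))$, the smallest $u$-set containing $x$. For a saddle $p$ we have $W^u(p)=\cF^u(p)$, and $W^s(p)$ is tangent to $E^s\oplus E^c$. So unstable leaves can only meet $W^s(p)$ transversely, and every leaf passing close to $p$ does meet it. Consequently,
\begin{equation}\label{e.meet}
\cF^u(x)\cap W^s(\Orb(p))\neq\emptyset\quad\Longleftrightarrow\quad p\in K(x).
\end{equation}

\begin{lemma}\label{l.skeleton}
A finite set $S$ of saddles satisfies {\rm(S1)} if and only if it meets every $K_i$. It is a skeleton if and only if it consists of one point from each $K_i$.
\end{lemma}

\begin{proof}
Every $K(x)$ contains some $K_i$, and $K(x)=K_i$ for $x\in K_i$. With \eqref{e.meet}, this gives the first assertion. Again by \eqref{e.meet}, condition (S2) says that $K(p)\cap S=\{p\}$ for all $p\in S$. This holds if $S$ consists of one point from each $K_i$. Conversely, let $S$ be a skeleton and $p\in S$. Then $K(p)$ contains some $K_i$, and $K_i$ meets $S$. Hence $K_i\cap S=\{p\}$.
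\end{proof}

By Lemmas~\ref{l.saddle} and~\ref{l.skeleton}, skeletons exist, and each can be numbered as $\{p_1,\dots,p_k\}$ with $K_i=K(p_i)$.

It remains to find the components of $K_i$. By \eqref{e.meet}, transversality and compactness, there is $N$ such that $\Delta=f^{-N}(W^s_{loc}(\Orb(p_i)))$ meets every unstable leaf in $K_i$. By invariance, so does $f^n(\Delta)$ for every $n$, and these sets shrink to $\Orb(p_i)$. Thus every minimal set of $\cF^u$ in $K_i$ meets $\Orb(p_i)$. Being pairwise disjoint, these minimal sets are finite in number. Their union is a $u$-set, so it equals $K_i$. Each is the closure of a leaf, hence connected, and so they are the components of $K_i$.

This proves (a), and (b) is the dual statement.

\section{Proof of Theorem~\ref{t.D}}\label{s.D}

The following lemma is the crossing argument of \cite{D,UVY}, written in terms of the actions.

\begin{lemma}\label{l.crossing}
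Let $f\in\cS(M)$. There are non-empty open sets $U_1,U_2\subset M$ and a neighborhood $\cU\subset\cS(M)$ of $f$ such that, for all $g\in\cU$, $z'\in U_1$ and $y'\in U_2$, some stable leaf of $g$ meets both $\cF^u_g(z')$ and $\cF^u_g(y')$.
\end{lemma}

\begin{proof}
If the two actions commuted, each accessibility class would meet each fiber in a countable set. So there are $z,v,w$ such that the path
$$
\gamma(t)=u_{-tv}s_wu_{tv}(z),
$$
which lies in the fiber over $\pi(z)+w$, is not constant. Restrict it to a compact interval on which it stays in a short center arc and has distinct endpoints. Pick $y$ in that arc, strictly between the endpoints.

For $(g,z',y')$ close to $(f,z,y)$, write $\pi_g(y')=\pi_g(z')+v'+w'$ with $(v',w')$ close to $(0,w)$. Using the actions of $g$, let
$$
\gamma'(t)=u_{-tv}s_{w'}u_{tv}(z')\qquad\text{and}\qquad y''=u_{-v'}(y').
$$
These lie in a single fiber of $\pi_g$. In a local trivialization of $\pi$, the circle coordinates of $h_g^{-1}\circ\gamma'$ and $h_g^{-1}(y'')$ are close to those of $\gamma$ and $y$. By the intermediate value theorem, $\gamma'(t)=y''$ for some $t$. That is, $s_{w'}u_{tv}(z')=u_{tv-v'}(y')$, as required.

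In particular, $U_1$ lies in one accessibility class of $g$. By accessibility of $f$ and compactness, there are finitely many compositions of maps $u_v$ and $s_w$ such that every point of $M$ is sent into $U_1$ by one of them. This persists for $g$ near $f$, so $g$ is accessible.
\end{proof}

\subsection{Rotation type case}

Suppose $f$ has no hyperbolic periodic point. By Theorem~\ref{t.C} it is rotation type, so its only $u$-state has full support. By Lemma~\ref{l.states}(d), if $g$ is close to $f$ then every $u$-state of $g$ gives positive mass to $U_1$ and to $U_2$. By Lemma~\ref{l.crossing}, the supports of any two $u$-states of $g$ meet a common stable leaf, and so they intersect. The same applies to $s$-states. Corollary~\ref{c.two} now gives part (a).

\subsection{Hyperbolic case}

Suppose $f$ has a hyperbolic periodic point. So does every nearby $g$, which is therefore not rotation type. By transversality and compactness, the set $S(g)=\{p_1(g),\dots,p_k(g)\}$ satisfies (S1). By Lemma~\ref{l.skeleton}, it meets the support of every ergodic $u$-state of $g$. These supports are disjoint, so there are at most $k$ of them. If $S(g)$ is a skeleton there are exactly $k$, and we number the measures so that $p_i(g)\in\supp\mu_i^-(g)$.

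Let $g_n\to f$, where each $S(g_n)$ is a skeleton, and suppose that $\mu_i^-(g_n)\to\mu$. By Lemma~\ref{l.states}, $\mu$ is a convex combination $\sum_ja_j\mu_j^-(f)$. If $a_j>0$, there are points of $\supp\mu_i^-(g_n)$ converging to $p_j$. For large $n$ their unstable leaves meet $W^s(p_j(g_n))$. So $p_j(g_n)\in\supp\mu_i^-(g_n)$ by \eqref{e.meet}, and $j=i$. Hence $\mu=\mu_i^-(f)$, which proves part (b).

\section{Proofs of Theorems~\ref{t.A} and~\ref{t.B}}

A 3-dimensional nilmanifold $M\neq\TT^3$ is a quotient $\Lambda\backslash H$ of the Heisenberg group by a lattice. We write $H=\RR^2\times\RR$, with product
$$
(a,\alpha)(b,\beta)=\bigl(a+b,\ \alpha+\beta+\tfrac12\omega(a,b)\bigr),
$$
where $\omega$ is a non-zero alternating form and $\Lambda$ projects onto $\ZZ^2$.

Every partially hyperbolic $C^1$ diffeomorphism $f$ of $M$ is leaf conjugate to its algebraic part \cite[Theorem~1.6]{HP}; see also \cite{H}. Thus $f$ is fibered, and there is a homeomorphism from $M$ to $\Lambda\backslash H$ under which $\pi$ becomes the map induced by $(a,\alpha)\mapsto a$. We work in these coordinates.

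\begin{lemma}\label{l.heisenberg}
For any $z,y\in M$, some stable leaf meets both $\cF^u(z)$ and $\cF^u(y)$.
\end{lemma}

\begin{proof}
Lift the two actions to $H$, where they commute with $\Lambda$. Then $u_v(z)=z\cdot(v,\alpha(z,v))$, where $\alpha$ is continuous and $\Lambda$-invariant in $z$. So $\alpha$ is bounded, by $C$ say, for $|v|\le1$. Since $\omega$ vanishes on the line $V^u$, the second coordinates add up along an orbit, and $|\alpha(z,v)|\le C(1+|v|)$ for all $v$. The same holds for $s_w$. Using $(v,0)(w,0)(-v,0)=(w,\omega(v,w))$, we get
\begin{equation}\label{e.commutator}
u_{-v}s_wu_v(z)=z\cdot\bigl(w,\ \omega(v,w)+\eta\bigr),\qquad|\eta|\le C(3+2|v|+|w|).
\end{equation}

Let $e$ be a unit vector in $V^u$. As $\omega(e,\cdot)$ is unbounded on $\ZZ^2$, we can lift $z$ and $y$ to $H$ so that the first coordinate of $z^{-1}y$ is $v_0+w$, with $v_0\in V^u$, $w\in V^s$ and $|\omega(e,w)|>2C$. As $v$ runs over $V^u$, the continuous function $\omega(v,w)+\eta$ in \eqref{e.commutator} is unbounded above and below. So it takes every real value. Hence $u_{-v}s_wu_v(z)=u_{-v_0}(y)$ for some $v$, that is, $s_w(u_v(z))=u_{v-v_0}(y)$.
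\end{proof}

The lemma shows that $f$ is accessible, so that $f\in\cS(M)$, and that any two $u$-sets intersect. It applies equally to $f^{-1}$. So Corollary~\ref{c.two} holds with $\cU$ the set of all partially hyperbolic diffeomorphisms of $M$. If $f$ is rotation type, Proposition~\ref{p.rotation} gives case (a) of Theorem~\ref{t.A}. If not, the corollary gives case (b). Theorem~\ref{t.B} is the last assertion of the corollary.

\end{document}
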